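\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\head}[1]{\par\vspace{0.25cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.25cm}}
\newcommand{\cost}{\mathfrak{z}}

\begin{document}

\title{Dilute monopoles and the anti-ferromagnetic transition of square spin-ice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Square spin-ice with defects is described by the sixteen vertex model. According to Bethe-Peierls calculations and Monte Carlo simulations, a small monopole weight $e$ displaces the anti-ferromagnetic transition of the six vertex model by an amount proportional to $e$. We prove that the displacement is much larger. For $a=b=1$ and $d\le e$, correlations decay exponentially up to $c=2+e^\varphi$ with $\varphi<1$, so that the phase boundary leaves the Kosterlitz-Thouless point with infinite slope. We also prove that there is long-range order as soon as $c-2$ exceeds $(\pi^4/4+o(1))/\ln^2(1/e)$. These bounds fix the leading behaviour of the transition temperature of nearly degenerate artificial spin-ice.
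\end{abstract}

\section{Introduction}

The solution of the six vertex model relies on the ice rule. Artificial spin-ice samples break this rule, and they call for the sixteen vertex model, which is not integrable. The account of its equilibrium properties reviewed by Cugliandolo~\cite{Cugliandolo} rests on Bethe-Peierls approximations and Monte Carlo simulations~\cite{Foini,Levis}. It finds that, when defects are rare, the ordered phases survive, the disordered phase ceases to be critical, and the transition lines are slightly displaced.

Here we treat the anti-ferromagnetic transition, the one that occurs in square samples, without approximation. Let $a=b=1$ and $c$ be the weights of the two-in two-out vertices, and $d\le e$ those of the defects. We show that, as $e\to0$, the passage from disorder to order takes place in the window
\begin{equation}
e^{\varphi}\;\le\; c-2\;\le\;\frac{\pi^4/4+o(1)}{\ln^2(1/e)}\;,\qquad\quad \varphi<1\;.
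\label{eq:window}
\end{equation}
The upper bound proves that the whole anti-ferromagnetic phase of the isotropic six vertex model is stable against defects. The lower bound rules out a linear displacement, whatever its coefficient. The two bounds do not match. A scaling argument, which we do not prove, indicates that the upper one has the right order.

The paper is organised as follows. We first define the model and collect the mappings and known facts that we need. We next relate the weights to the couplings of artificial samples. We then state and prove the results, and we close with the questions that remain open.

\section{Vertex models}

Throughout, $e$ is a vertex weight and exponentials are written $\exp$. The letter $C$ stands for constants that do not depend on the weights or the system size.

\head{The sixteen vertex model}

We work on an $N\times N$ square lattice with periodic boundary conditions. The thermodynamic limit is taken at fixed weights along $N=k!$, so that all the rectangles used below tile the lattice. The faces are labelled even and odd as on a chessboard. The arrow on the edge $u$ is represented by $s_u=+1$ if it has an even face on its left, and by $s_u=-1$ otherwise. The two anti-ferromagnetic ground states are then uniform.

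With its legs numbered cyclically, a vertex has a weight $W(s_1,\dots,s_4)$ equal to
\begin{itemize}
\item[--] $c$ if the four spins are equal (anti-ferromagnetic vertices);
\item[--] $1$ if two adjacent spins differ from the other two (ferromagnetic vertices);
\item[--] $d$ if the spins alternate (four-in or four-out);
\item[--] $e$ if one spin differs from the other three (three-in or three-out, or {\it monopoles}).
\end{itemize}
The last two kinds are the {\it defects}. We assume $0<e<1$ and $0\le d\le e$, and we define
\begin{equation}
G(u,v)=\langle s_us_v\rangle\;,\qquad\quad m_N^2=(2N^2)^{-2}\sum_{u,v}G(u,v)\;.
\end{equation}
The model is called {\it disordered} if $|G(u,v)|$ decays exponentially with the distance $|u-v|$ (in the maximum norm), uniformly for large $N$. It is called {\it ordered} if $\liminf m_N^2>0$.

At $d=e=0$ this is the F-model, which has a Kosterlitz-Thouless transition at $c=2$~\cite{Lieb,Baxter}. Its order for every $c>2$ has been established rigorously~\cite{DGHMT,GlazmanPeled}, and so has Baxter's formula for the order parameter~\cite{DAlimonte}. For $e>0$ the solvable cases are reviewed in~\cite{LiebWu,Assis}, and we know of no exact result on the transition line near this point. The tree of single vertices places it at $c=2+d+2e$. The simulations were described by replacing $d$ with $d+3e$ in the anisotropy parameter of the eight vertex model, which gives $c=2+d+3e$~\cite{Foini}.

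\head{The six vertex model and its loops}

We need three facts about the defect-free problem. The first is that its transition is of infinite order. If $Z_6(c)$ is the partition function, $f(c)=\lim N^{-2}\ln Z_6(c)$ is infinitely differentiable, also at $c=2$~\cite{Lieb,Baxter} (Lieb's formula for $f$ is proved in~\cite{DKKMT}). Hence there is a number $\mu$ such that
\begin{equation}
f(2\exp t)\le f(2)+\mu t+Ct^2\qquad\mbox{for}\quad |t|\le1\;.
\label{eq:smooth}
\end{equation}

The other two concern loops. Split each vertex into two turns, in one of the two possible ways. This leaves either its two even faces or its two odd faces connected, and in the first case we say that the bond between the even faces is open. The edges now form loops, which separate the clusters of even faces from the dual clusters of odd faces. Giving each loop a weight $\sqrt q$ produces the self-dual {\it random-cluster model}~\cite{BKW,Grimmett}. On the torus the two sets of probabilities agree within a factor $q$, by Euler's formula.

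For $q=4$ the loops are rough. Call an $r\times r$ square of vertices a {\it box}, and the $3r\times3r$ square centred on it its {\it block}. Say that the box has a {\it shortcut} if a piece of loop with fewer than $r^D$ steps leads from it to a distance $r/2$ from it. Let $p(r)$ be the largest probability of a shortcut over all boundary conditions on the block. There is a $D>1$ such that
\begin{equation}
p(r)\to0\qquad\mbox{as}\quad r\to\infty\;.
\label{eq:rough}
\end{equation}
Indeed, a rectangle of fixed shape is crossed by open bonds with a probability bounded away from zero, uniformly in its size and in the boundary conditions imposed at a distance proportional to this size~\cite[property P5]{DST}. The FKG inequality extends this to tilted rectangles. An open crossing in the short direction prevents any loop from traversing the rectangle lengthwise. Therefore, $k$ well separated rectangles of a given large aspect ratio, longer than a fixed number of lattice spacings, are all traversed with probability at most $\rho_0^k$, with $\rho_0<1$. This is hypothesis H2 of Aizenman and Burchard. Their roughness theorem~\cite[Theorem 1.3]{AB} then gives a $D'>1$ such that all curves of diameter at least $r/2$ have at least $Tr^{D'}$ steps, where the random variable $T$ is stochastically bounded away from zero. Any $D\in(1,D')$ satisfies~(\ref{eq:rough}).

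For $\sqrt q=2\cosh\lambda>2$, the infinite volume measure $\phi^0$ with free boundary conditions has a finite correlation length. Two even faces $x$ and $y$, with horizontal coordinates $x_1$ and $y_1$, are connected with probability
\begin{equation}
\phi^0(x\leftrightarrow y)\le\exp\Big(-\frac{|x_1-y_1|}{\xi}\Big)\;,\qquad
\frac1\xi=\sum_{k\ge0}\frac{4}{(2k+1)\sinh[\pi^2(2k+1)/(2\lambda)]}\;.
\label{eq:xi}
\end{equation}
The rate of decay along the horizontal axis is computed in~\cite[Theorem 1.2]{DGHMT}. The bound follows along this axis by super-multiplicativity. For other pairs one uses $\phi^0(x\leftrightarrow y)^2\le\phi^0(x\leftrightarrow x')$, where $x'$ is the mirror image of $x$ in the vertical line through $y$.

\head{Mapping to coloured loops}

The {\it weak-graph transformation}~\cite{LiebWu,Wu} is the expansion $W=\frac18\sum_Aw_A\prod_{i\in A}s_i$ over the subsets $A$ of the four legs. Only even subsets contribute. The empty set, the full set, two adjacent legs (a turn) and two opposite legs (a straight passage) have the coefficients
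\begin{equation}
w_0=c+2+d+4e\;,\quad w_4=c+2+d-4e\;,\quad w_t=c-d\;,\quad w_s=c-2+d\;.
\end{equation}
We assume $w_4\ge0$. Give the legs in $A$ the colour $\tau=-1$ and the others the colour $\tau=+1$. The sum over the spins forces the two halves of each edge to have the same colour. In the numerator of $G(u,v)$ the edges $u$ and $v$ are exceptions, since their halves must have opposite colours. We call them the {\it sources}.

Without sources, the edges of colour $-$ form a subgraph with even degrees. Counting the ends of its horizontal edges shows that it has an even number of turns. The lattice being bipartite, it has an even number of edges, hence an even number of vertices of degree two, and hence an even number of straight passages. Replacing $w_t$ and $w_s$ by their absolute values thus leaves the partition function unchanged, and it can only increase $|G|$.

We now break up the vertices, in the spirit of loop algorithms~\cite{Evertz}. Let
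\begin{equation}
S=2|w_t|+|w_s|\;,\qquad\quad S_*=\max\big(S,\sqrt{w_0w_4}\big)\;.
\end{equation}
Each vertex is split into two turns (two ways, each with weight $|w_t|$), is split into two straight strands (a {\it crossing}, with weight $|w_s|$), or has its four legs tied together (with weight $S_*-S$). Connected legs must have the same colour. The vertex receives a further factor $w_0/S_*$ if its four legs are $+$, and $w_4/S_*$ if they are all $-$. Summing over the break-ups gives back the weights $|w_A|$. We denote by $P$ the resulting probability measure without sources. We denote by $\nu$ the weights with sources divided by the same partition function, so that $|G(u,v)|$ is at most the total mass of $\nu$.

In a configuration with sources, let $\gamma$ be the connected component of colour $-$ that contains one half of $u$. It has an even number of half-edges, because they are connected in twos or fours at the vertices, and so it also contains one half of $v$. {\it Erasing} $\gamma$, that is to say recolouring it $+$, gives a configuration without sources. This map is at most two-to-one, since $\gamma$ is determined by the break-ups and the choice of a half of $u$.

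\head{The chessboard estimate}

Cut the torus into $n$ congruent rectangular tiles, an even number in each direction, along lines through the midpoints of edges. Give tile $j$ its own Boltzmann factor $A_j$, a real function of the variables on the edges that leave it. Let $Z[A_1,\dots,A_n]$ be the partition function, and $Z[A]$ the one in which all tiles carry successive mirror images of $A$. Two opposite cuts express $Z[A_1,\dots,A_n]$ as a scalar product, and repeated use of the Schwarz inequality gives~\cite{FILS,Biskup}
\begin{equation}
\frac{|Z[A_1,\dots,A_n]|}{Z}\le\prod_j\cost(A_j)\;,\qquad\quad\cost(A)=\Big(\frac{Z[A]}{Z}\Big)^{1/n}\;.
\label{eq:chess}
\end{equation}
We call $\cost(A)$ the {\it cost} of the tile. An unmodified tile has cost one, because $a=b$ makes the weights mirror symmetric. A tile that contains a source has cost at most one, because $Z[A]/Z$ is then the average of a product of spins. To impose an event in a tile one restricts the sum over its interior variables, including the break-ups. For a union of events one may add the costs.

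\section{Artificial spin-ice}

In a square array the dominant interactions couple the islands that meet at a vertex. In our variables the energy of a vertex is $-J_1(s_1s_2+s_2s_3+s_3s_4+s_4s_1)+J_2(s_1s_3+s_2s_4)$, with $J_1>J_2>0$. Setting $k_B=1$,
\begin{equation}
c=\exp\frac{4(J_1-J_2)}{T}\;,\qquad e=\exp\Big(-\frac{2J_2}{T}\Big)\;,\qquad d=\exp\Big(-\frac{4(J_1+J_2)}{T}\Big)\;.
\label{eq:asi}
\end{equation}
These weights satisfy $d\le e<1$. They also satisfy $w_4\ge0$, since $c+d\ge2e^2$ and so $w_4\ge2(1-e)^2$.

Without defects the array would order at $T_0=4(J_1-J_2)/\ln2$. A height offset between horizontal and vertical islands can bring $J_1$ close to $J_2$~\cite{MollerMoessner,Perrin}. One then has $T_0\ll J_2$, and the monopoles are dilute at the transition. This is the regime that our asymptotic results describe.

\section{Results}

\noindent{\bf Theorem.} {\it Let $2/(1+D)<\varphi<1$, with $D>1$ as in~(\ref{eq:rough}), and let $C_0>\pi^4/4$. For all sufficiently small $e>0$ and all $0\le d\le e$, the sixteen vertex model with $a=b=1$ is
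\begin{itemize}
\item[{\rm (A)}] disordered for every $0\le c\le2+e^\varphi$;
\item[{\rm (B)}] ordered for every $c\ge2+C_0/\ln^2(1/e)$.
\end{itemize}}

We first dispose of the region in which the tree is paramagnetic. We then prove (A) and (B), and apply them to artificial samples.

\head{Disorder up to the Bethe-Peierls line}

The following argument is a variant of Fisher's path bound for the Ising model~\cite{Fisher}. Put $\rho=S_*/w_0$ and compare the weight of a vertex visited by $\gamma$ before and after the erasure. If the vertex goes from two colours to all $+$, the ratio is $\rho$. If it goes from all $-$ to two colours, the ratio is $w_4/S_*\le\rho$. If it goes from all $-$ to all $+$, the ratio is $w_4/w_0\le\rho^2$. Now $w_4<w_0$, and
\begin{equation}
w_0-S=\begin{cases}2\,(2+d+2e-c)&\mbox{for }c\ge2-d\;,\\ 4e+4\min(c,d)&\mbox{for }c<2-d\;.\end{cases}
\end{equation}
Thus $\rho<1$ whenever $c<2+d+2e$. As $\gamma$ visits at least $|u-v|$ vertices,
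\begin{equation}
|G(u,v)|\le2\rho^{|u-v|}\qquad\mbox{for}\quad c<2+d+2e\;.
\label{eq:tree}
\end{equation}
This holds for all $e$ with $w_4\ge0$. In particular, an arbitrarily small monopole weight makes the arrow correlations of the spin-liquid short-ranged.

\head{Disorder beyond any linear displacement}

To go further we show that the gain in weight that $\gamma$ can draw from $c>2$ is at most of order $r$ in each $r\times r$ box, while its loss due to the monopoles is of order $r^D$. Set
\begin{equation}
\delta=e^\varphi\;,\qquad\quad r=2\big\lfloor\delta^{-1/2}/\ln(1/e)\big\rfloor\;.
\end{equation}
Since $2/(1+D)<\varphi<1$, in the limit $e\to0$ we have
\begin{equation}
r\to\infty\;,\qquad e/\delta\to0\;,\qquad\delta r^2\to0\;,\qquad er^{D-1}/\delta\to\infty\;.
\label{eq:scalesA}
\end{equation}
By~(\ref{eq:tree}) we may assume $2+d\le c\le2+\delta$. All the $w_A$ are then non-negative and $S_*=S$. No legs are tied together, and $\gamma$ is a piece of loop from $u$ to $v$. Up to a constant, a configuration has the weight
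\begin{equation}
\varepsilon^{\,n_\times}\exp\Big(h\sum_{\rm edges}\tau-\kappa Q\Big)\;,\qquad
\varepsilon=\frac{w_s}{w_t}\;,\quad h=\frac14\ln\frac{w_0}{w_4}\;,\quad\kappa=\ln\frac{S}{\sqrt{w_0w_4}}\;.
\label{eq:weight}
\end{equation}
Here $n_\times$ is the number of crossings, $Q$ is the number of vertices whose four legs have the same colour, and a source edge contributes zero to the sum. For small $e$ one has $0\le\varepsilon,\kappa\le C\delta$ and $e/3\le h\le e$. Tile the lattice with boxes $B$, and let $Q_B$ be the contribution of $B$ to $Q$. The blocks of these boxes form nine tilings.

\vspace{0.15cm}
{\it Fluctuations of $Q_B$.} Let $Z(\varepsilon,\kappa,h)$ be the sum of~(\ref{eq:weight}) without sources, for arbitrary $\varepsilon,h\in[0,1]$ and $|\kappa|\le1$. At $\varepsilon=h=0$ the colours themselves form a six vertex model, and $Z(0,\kappa,0)=Z_6(2\exp(-\kappa))$. With tiles made of a single vertex, a crossing costs at most $C\varepsilon$. Indeed, the configurations with only crossings have total weight at most $\varepsilon^{N^2}2^{2N}\exp(3N^2)$, while $Z\ge\exp(-3N^2)$. Hence $\varepsilon\,\partial_\varepsilon\ln Z=\langle n_\times\rangle\le C\varepsilon N^2$. Integrating in $\varepsilon$, and bounding the other terms by their extreme values,
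\begin{equation}
\exp[-(|\kappa|+2h)N^2]\,Z_6(2)\le Z(\varepsilon,\kappa,h)\le\exp[C(\varepsilon+h)N^2]\,Z_6(2\exp(-\kappa))\;.
\label{eq:sandwich}
\end{equation}
Inserting the factor $\exp[\pm(Q_B-\mu r^2)/r]$ in all boxes replaces $\kappa$ by $\kappa\mp1/r$. By~(\ref{eq:smooth}) and~(\ref{eq:sandwich}), its cost for large $N$ obeys
\begin{equation}
\ln\cost\le r^2\big[f(2\exp(\pm1/r-\kappa))-f(2)+C\delta\big]\mp\mu r+1\le C(1+\delta r^2)\;,
\end{equation}
which stays bounded as $e\to0$. Use $\exp|x|\le\exp x+\exp(-x)$ and apply~(\ref{eq:chess}). There is then a constant $C_1\ge1$ such that, for any set $\mathcal B$ of boxes that contain no endpoint of $u$ or $v$,
\begin{equation}
\nu\Big[\exp\Big(\frac1r\sum_{B\in\mathcal B}|Q_B-\mu r^2|\Big)\Big]\le C_1^{|\mathcal B|}\;,
\label{eq:moment}
\end{equation}
and the same holds with $P$ in place of $\nu$. It is essential that the estimate applies to both measures, because we use it before and after the erasure.

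\vspace{0.15cm}
{\it Bad boxes.} Call a box {\it bad} if it has a shortcut or if its block contains a crossing. Crossings in the block contribute at most $9r^2C\varepsilon$ to the cost. Next, impose a shortcut and no crossing in all the blocks of a tiling. At $\varepsilon=\kappa=h=0$ each loop has weight two, so the loops are those of the random-cluster model with $q=4$. Conditioning on one block after another bounds the probability of the event in that model by $4p(r)^n$. By~(\ref{eq:weight}) and~(\ref{eq:sandwich}), restoring the parameters multiplies this by at most $\exp(C\delta N^2)$. The cost of a bad box is therefore at most
\begin{equation}
p_1=C\delta r^2+2\exp(C\delta r^2)\,p(r)\;,
\end{equation}
which tends to zero with $e$.

\vspace{0.15cm}
{\it Erasing the path.} Let $\mathcal A$ be the set of boxes visited by $\gamma$, and $M\ge(|u-v|-1)/r$ their number. This set is connected and contains an endpoint of $u$, so there are at most $2\cdot16^M$ choices for it. Let $\mathcal B\subset\mathcal A$ consist of the boxes whose block contains no endpoint of $u$ or $v$. It omits at most 24 boxes. Write $Q'_B$ for the value of $Q_B$ after the erasure, and fix $K$ so that $16C_1\exp(1-K)\le1/2$. We set aside three kinds of configurations with sources.

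\begin{itemize}
\item[--] Those with $\sum_{\mathcal B}|Q_B-\mu r^2|>KrM$. For given $M$, their $\nu$-weight is at most $2\cdot16^MC_1^M\exp(-KM)$, by~(\ref{eq:moment}).

\item[--] Those with $\sum_{\mathcal B}|Q'_B-\mu r^2|>KrM$. Before the erasure the weight is at most $\exp(\kappa r^2M)\le\exp M$ times what it is afterwards. Applying~(\ref{eq:moment}) for $P$ to the erased configuration bounds their weight by $4\cdot16^MC_1^M\exp(M-KM)$.

\item[--] Those in which more than $M/2$ boxes of $\mathcal B$ are bad. At least $M/18$ of these have their blocks in a common tiling. By~(\ref{eq:chess}) the weight is at most $2\cdot16^M2^Mp_1^{M/18}$.
\end{itemize}
For small $e$ the three contributions add up to at most $C2^{-M}$.

In the remaining configurations at least $M/2-24$ boxes of $\mathcal B$ are not bad. The path $\gamma$ has to leave the block of each of them, and it takes at least $r^D$ steps inside that block. A vertex belongs to nine blocks, so the length of the path is $|\gamma|\ge(M/2-24)r^D/9$. Moreover, $|Q-Q'|\le2KrM+24r^2$. The ratio of the weights before and after the erasure is then
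\begin{equation}
\exp\big[-2h|\gamma|-\kappa(Q-Q')\big]\le C_e\exp\Big[-M\Big(\frac{er^D}{27}-CK\delta r\Big)\Big]\le C_e\exp\Big(-\frac{er^D}{54}M\Big)\;,
\label{eq:ratio}
\end{equation}
where $C_e$ depends only on $e$ and the last step uses~(\ref{eq:scalesA}). The erasure is at most two-to-one, so the total $\nu$-weight of these configurations is at most twice the largest value of~(\ref{eq:ratio}). All four contributions decay exponentially with $|u-v|$, uniformly for large $N$. This proves (A).

\head{Survival of the anti-ferromagnetic order}

We now return to the arrows. The plan is to apply the chessboard estimate to spins and bonds jointly, on a scale slightly larger than the correlation length of the six vertex model. A joint spin-bond estimate was used by Jiang and Lang~\cite{JiangLang} to prove the stability of the Ising anti-ferromagnet in a weak field.

Write $c=2\cosh(\lambda/2)$ and $L=\ln(1/e)$. The length $\xi$ in~(\ref{eq:xi}) decreases with $c$, and $\ln\xi\sim\pi^2/(4\sqrt{c-2})$ as $c\to2$. Let $\xi_0$ be its value at $c=2+C_0/L^2$. Since $C_0>\pi^4/4$, we have $\xi_0\le e^{-1/2+\eta}$ for some $\eta>0$ and all small $e$. Choose $l=\lceil\xi_0L^2\rceil$ and a new box size $r=2l\lceil L^2\rceil$. Uniformly in $c\ge2+C_0/L^2$,
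\begin{equation}
er^2\to0\;,\qquad r^2\exp\Big(-\frac{l}{2\xi}\Big)\to0\;,\qquad\frac{l}{r\tanh\lambda}\to0\qquad\mbox{as}\quad e\to0\;.
\label{eq:scalesB}
\end{equation}

Following Baxter, Kelland and Wu~\cite{BKW}, split each two-in two-out vertex into two turns that follow the arrows. Give a left turn the weight $\exp(\lambda/4)$ and a right turn the weight $\exp(-\lambda/4)$. Summing over the splittings gives back $1$ and $c$. The defects are left untouched. If $s$ and $s'$ are the spins on the two turns, the vertex has weight $\exp[\mp\lambda(s+s')/4]$ for an open or closed bond, respectively. The reflections in~(\ref{eq:chess}) preserve the parity of the faces, and so they preserve these weights. A contractible loop has weight $\exp(\pm\lambda)$ according to its orientation, which adds up to $\sqrt q=2\cosh\lambda$. A winding loop has total weight two.

\vspace{0.15cm}
{\it Two costs.} With single-vertex tiles a defect costs at most $4e/c\le2e$, since there are $4^{N^2}$ configurations and $Z\ge c^{N^2}$.

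Next take tiles of width $l$ and height $3l$. Consider the event that a tile has no defect and that a piece of loop inside it joins a given edge on its left side to a given edge on its right side. If this is imposed in all tiles by reflection, the pieces connect, and each of the $N/(3l)$ rows of tiles contains a winding loop. There are no defects anywhere and $Z\ge Z_6(c)$, so we may bound the probability of this in the six vertex model.

There are at most $2N$ winding loops, and cutting the torus open along the sides of the tiles changes the number of clusters by $O(N)$. Up to a factor $\exp O(N)$, we may therefore use the random-cluster model in a square with free boundary conditions. Each winding loop borders a cluster that joins the left and right sides of this square. The clusters belonging to every second row are distinct, because the loops in between separate them. Reveal these $N/(6l)$ clusters one at a time. What is left always has free boundary conditions and is dominated by $\phi^0$. By~(\ref{eq:xi}),
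\begin{equation}
\frac{Z[A]}{Z}\le\exp[O(N)]\,\big[N^2\exp(-N/\xi)\big]^{N/(6l)}\;.
\end{equation}
The number of tiles is $n=N^2/(3l^2)$, so the cost is at most $2\exp[-l/(2\xi)]$ for large $N$. There are $9l^2$ choices for the two edges. Tiles of width $3l$ and height $l$ are treated in the same way.

\vspace{0.15cm}
{\it Good boxes.} Divide the lattice into $l\times l$ cells. Call a box {\it good} if its block has no defect, and if no rectangle of $1\times3$ or $3\times1$ cells in the block is traversed by a piece of loop in its short direction. These rectangles form six tilings, so, with the defects, there are seven ways in which a box can fail to be good. If $M$ boxes with disjoint blocks all fail, at least $M/7$ fail in the same way. By~(\ref{eq:chess}) this has probability at most $7\cdot2^Mp_2^{M/7}$, where
\begin{equation}
p_2=Cr^2\big\{e+\exp[-l/(2\xi)]\big\}\to0\;.
\end{equation}
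Any set of $M$ boxes contains at least $M/9$ with disjoint blocks.

Suppose that two boxes $B$ and $B'$ are not joined by a chain of adjacent good boxes. Then a set of failing boxes, connected through sides or corners, contains or surrounds one of them, or else winds around the torus. The number of such sets of size $M$ through a given box is at most $C^M$. The Peierls sum therefore shows that $B$ and $B'$ are joined with probability $1-o(1)$ as $e\to0$, uniformly in their positions and for large $N$.

If $B$ is good, every loop that comes within $r/2$ of it is closed and lies in a square of $3\times3$ cells. Define the {\it sea} of $B$ as the set of faces within $r/4$ of $B$ that are not surrounded by such a small loop. Every point of $B$ is within $3l+1$ of the sea. Two faces of the sea are joined by a path that crosses no loop: one follows the straight segment between them and goes round the outside of the loops that it meets. The sea is thus contained in one cluster or one dual cluster, and this cluster crosses $B$ horizontally and vertically. All the faces of the sea have the same parity, which we call the {\it type} of $B$. Adjacent good boxes have overlapping seas, and hence the same type.

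Consequently, given $B$ and $B'$, there is a parity such that both boxes are good and of that type with probability at least $1/2-o(1)$. We take it to be even, the other case being identical.

\vspace{0.15cm}
{\it From the type to the spins.} In a block without defects define heights $z(x)$ on the faces, up to a constant, so that the face to the left of an arrow is one unit higher than the face to its right. Suppose that, for some $z_0$, the even faces of height $z_0$ contain paths of diagonal neighbours that cross $B$ in both directions. This value is unique, because a horizontal and a vertical crossing share a face. Put
\begin{equation}
\Psi_B={\rm sign}\sum_{x\in B}\,[z(x)-z_0]\;,
\end{equation}
where the sum runs over the $r^2$ faces whose lower left corner is in $B$. If the block has a defect, or if there is no such $z_0$, put $\Psi_B=0$. This is a function of the arrows in the block, and it changes sign when they are all reversed.

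If $B$ is good and of even type, $z_0$ is the height of its sea. The sum then equals $\sum_j\pm N_j$, where $N_j\le9l^2$ is the number of faces of $B$ inside loop $j$, and the sign is $+$ for an anti-clockwise loop. Every odd face is inside some loop, so $\sum_jN_j\ge r^2/2$. Given the positions of the defects and the splittings, these signs are independent and have mean $\tanh\lambda$. This is the same bias that orders the six vertex model~\cite{GlazmanPeled,DAlimonte}. By Chebyshev's inequality and~(\ref{eq:scalesB}), the conditional probability that $\Psi_B\ne1$ is at most
\begin{equation}
\frac{\sum_jN_j^2}{\tanh^2\lambda\,\big(\sum_jN_j\big)^2}\le\frac{18\,l^2}{r^2\tanh^2\lambda}\to0\;.
\end{equation}
For small $e$, the probability that $\Psi_B=\Psi_{B'}=1$ is therefore at least $3/8$. By arrow reversal the same is true of $\Psi_B=\Psi_{B'}=-1$, and so $\langle\Psi_B\Psi_{B'}\rangle\ge1/2$.

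It remains to pass to the two-point function. With $[\dots]$ denoting an indicator, the four kinds of vertex weights are reproduced by
\begin{eqnarray}
W&=&(c-2+d)\,[s_1=s_2=s_3=s_4]+\frac{e-d}{2}\sum_{i=1}^4\,[s_i=s_{i+1}]+d\nonumber\\
&&+\,(1-e)\,\big([s_1=s_2,\,s_3=s_4]+[s_1=s_4,\,s_2=s_3]\big)\;,
\end{eqnarray}
where $s_5=s_1$. All the coefficients are non-negative. Choosing one term at each vertex groups the edges into clusters that carry independent symmetric spins, as in the Edwards-Sokal construction~\cite{Grimmett}. Thus $G(u,v)\ge0$ is the probability that $u$ and $v$ are in the same cluster. If no cluster meets both the block $\Lambda$ of $B$ and the block $\Lambda'$ of $B'$, reversing the clusters that meet $\Lambda$ changes the sign of $\Psi_B\Psi_{B'}$. It follows that
\begin{equation}
\frac12\le\langle\Psi_B\Psi_{B'}\rangle\le\sum_{u\in\Lambda,\;v\in\Lambda'}G(u,v)\;.
\end{equation}
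Each edge touches a bounded number of blocks. Summing over the pairs of boxes gives $\liminf m_N^2\ge1/(Cr^4)>0$. This proves (B).

\head{The transition temperature of artificial spin-ice}

For the weights~(\ref{eq:asi}) one has $c=2^{T_0/T}$ and $\ln(1/e)=2J_2/T$. When $T_0/J_2$ is small enough, the array is
\begin{eqnarray}
\mbox{disordered for}&&T\ge T_0\Big[1-\tfrac14\exp\Big(-\frac{2\varphi J_2}{T_0}\Big)\Big]\;,\label{eq:Tdis}\\
\mbox{ordered for}&&T\le T_0\Big[1-5\,\frac{T_0^2}{J_2^2}\Big]\;.\label{eq:Tord}
\end{eqnarray}
To check the first statement, note that~(\ref{eq:tree}) covers $T\ge T_0$. Put $y=\frac14\exp(-2\varphi J_2/T_0)$. For $T_0(1-y)\le T\le T_0$ one has $c-2\le2y$ and $e^\varphi=4y(1+o(1))$, so (A) applies. In the range of the second statement, $c-2\ge2\ln2\,(T_0/T-1)\ge10\ln2\;T_0^2/J_2^2$. This exceeds $25/\ln^2(1/e)$, and (B) applies with $C_0=25$.

The ordering temperature is therefore asymptotic to $4(J_1-J_2)/\ln2$, with a relative error that is at most quadratic in $(J_1-J_2)/J_2$. The tree predicts a relative correction of order $\exp(-2J_2/T_0)$, and~(\ref{eq:Tdis}) shows that the true one is larger by an exponentially large factor. In flat arrays $e$ is not small at the transition, and the theorem does not apply. For them, (\ref{eq:tree}) still shows that there is no order on the paramagnetic side of the single-vertex Bethe-Peierls line.

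\section{Conclusions}

We have located the anti-ferromagnetic transition of the isotropic sixteen vertex model with dilute defects in the window~(\ref{eq:window}). The ordered phase survives, as the approximate methods indicated. Its boundary, however, is singular at the six vertex point. The tree gives the exact transition at $e=0$, but it misses the leading correction.

We have not found the exact size of this correction. The usual Coulomb gas reasoning~\cite{JKKN}, similar to that applied to spin chains in a transverse field~\cite{Dmitriev}, suggests the answer. At the Kosterlitz-Thouless point a monopole has scaling dimension $1/2$, and order should be lost when $e\,\xi^{3/2}$ is of order one. With~(\ref{eq:xi}) this gives $c-2\simeq9\pi^4/[64\ln^2(1/e)]$, which is $9/16$ of our upper bound. This estimate is heuristic. Our lower bound treats $c-2$ as a perturbation inside each box, and a proof of the logarithmic law would have to go beyond that.

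We have not shown that the window contains a single transition, nor that this transition is of Ising type. The chessboard estimate also restricts us to $a=b$. Finally, the dipolar interactions beyond one vertex have been left out, and their effect on the singular displacement remains to be understood.

\end{document}
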